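\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{\large\textbf{Every Continuum Is a Limit Set of the Benthic-Drift Model with Strong Allee Effect Growth}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The long-time behavior of a benthic-drift river model with strong Allee effect is studied. Wang and Shi showed that solutions approach steady states when the benthic kinetics is monotone, and left the remaining case open. It is proved here that convergence can fail in that case. Under an explicit open condition on the parameters, every nonempty compact connected metric space is homeomorphic to the $\omega$-limit set of a solution with continuous initial data. This happens in a single cooperative gradient system on an interval, with constant coefficients and the usual cubic growth law, and in particular for parameter values simulated by Wang and Shi.
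\end{abstract}

\noindent\textbf{Keywords}: Reaction-diffusion-ODE system; benthic-drift; strong Allee effect; hysteresis; nonconvergence; $\omega$-limit set

\section{Introduction}

Many stream organisms reproduce on the river bed and travel only when they enter the current. Benthic-drift models describe them by a reaction-diffusion-advection equation coupled to an ordinary differential equation at each point of the bed \cite{LLM,PLNL}. For logistic growth, a reproduction number decides the fate of the population \cite{HJL}. For a strong Allee effect, Wang and Shi \cite{WS} obtained criteria for extinction and bistability, together with a Lyapunov function. They deduced that solutions approach steady states if the release rate from the bed is so large that the benthic kinetics is monotone. After \cite[Theorem 3.6]{WS} they raised the question of what happens otherwise. The excluded range contains the small release rates for which they proved persistence at every flow speed.

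There are good reasons to expect that every solution settles down. Bounded solutions of scalar parabolic equations on an interval with separated boundary conditions converge \cite{Mat,Zel}. So do those of parabolic gradient systems with analytic nonlinearities \cite{Sim}. The classical counterexample \cite{PR} uses two space dimensions and a specially built, spatially dependent nonlinearity. Reaction-diffusion-ODE systems with nonmonotone kinetics have many discontinuous steady states, whose existence and stability have been studied extensively \cite{CKMS,Hou,MNT}. Even so, Efendiev and Zelik \cite{EZ} proved convergence of all trajectories for a related forest model with weak coupling. They also noted that the \L ojasiewicz method does not seem to apply there.

We show that this expectation is false. Our main findings, for a homogeneous river and an analytic growth law, are as follows.
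\begin{enumerate}
\item Under the open condition (H) of Section 2, \emph{every} continuum (nonempty compact connected metric space) occurs as an $\omega$-limit set (Theorem \ref{main}). The equation stays fixed and only the initial data vary. No other topological type of limit set is possible for the drift density.
\item For the cubic growth law, mortalities and settling rate used in \cite{WS}, this holds in slow rivers for every release rate $0.06\le\mu\le0.233$. Every solution converges when $\mu>7/30=0.2333\ldots$, which is the condition of \cite{WS}. That condition is therefore nearly optimal (Corollary \ref{cubic}).
\end{enumerate}

The closest earlier result is due to Park and Pego \cite{PP}, who found nonconvergent solutions of the nonlocal equation $u_t=-f(u)+\int f(u)$. Their limit sets are arcs, and they come from a linear relation among the roots of $f$, a degeneracy identified in \cite{AB}. For $f=u^3-u$ the conserved mean must be exactly zero \cite{BS}. We take from \cite{PP} the idea of driving a solution along equilibria by letting small sets leave the unstable branch at late times.

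In our problem no relation among roots and no symmetry supplies a curve of equilibria, and the main new step is to construct one. We treat the choice of benthic branch at each point as a control in the steady state equation. At a fold of the kinetics this equation is not Lipschitz. We find one control that steers a whole arc of Cauchy data \emph{exactly} to one point, within an arbitrarily short distance. The construction uses classical chattering \cite{Gam}, approximation of Hamiltonian maps in the spirit of ensemble control \cite{AS,KPS}, and a Newton iteration on shrinking discs as in KAM theory \cite{Mos}.

Section 2 describes the model. Section 3 develops tools for steady states and shows that slowly varying paths of them are followed by true solutions. The main theorem is proved in Section 4, the cubic case is worked out in Section 5, and Section 6 contains closing remarks.

\section{Model}

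Let $u$ and $v$ be the drift and benthic densities. Constant cross-sectional areas can be removed by rescaling $u$, so the homogeneous form of the model in \cite{WS} is
\begin{equation}\label{sys}
\begin{cases}
u_t=\A u+\mu v, & 0<x<L,\\
v_t=\sigma u-\varphi(v), & 0\le x\le L,\\
du_x(0,t)=(1+b_u)qu(0,t),\\
du_x(L,t)=(1-b_d)qu(L,t),
\end{cases}
\end{equation}
where
\[
\A u=du_{xx}-qu_x-bu,\qquad b=\sigma+m_1,\qquad \varphi(v)=(m_2+\mu-g(v))v .
\]
Here $d>0$ is the diffusion rate, $q\ge0$ is the flow speed, and $\mu,\sigma>0$ are the release and settling rates. The mortalities $m_1,m_2$ and the boundary losses $b_u,b_d$ are nonnegative. Initial data are continuous and nonnegative. The per capita growth rate satisfies
\begin{enumerate}
\item[(g1)] $g$ is real analytic on $[0,\infty)$, $g(0)<0$, and $g(v)<0$ for large $v$.
\end{enumerate}
The compactness condition of \cite{WS} reads $\inf\varphi'>0$. Except in Section 3.1, we assume instead that
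\begin{enumerate}
\item[(g2)] $\varphi$ has exactly two critical points $0<v_1<v_2$, and both are nondegenerate.
\end{enumerate}
For $g(v)=(1-v)(v-h)$ with $0<h<1$, (g2) just means $\inf\varphi'<0$.

The \emph{folds} are $u_*=\varphi(v_2)/\sigma$ and $u^*=\varphi(v_1)/\sigma$. Put $\U=(\max\{u_*,0\},u^*)$. For $u\in\overline\U$, the equation $\varphi(v)=\sigma u$ has one root $V_i(u)$ in each of the intervals
\[
J_-=[0,v_1],\qquad J_0=[v_1,v_2],\qquad J_+=[v_2,V_+(u^*)] .
\]
The branches $V_\pm$ increase and $V_0$ decreases. A \emph{labelling} is a measurable function $\iota(x)$ with values in $\{-,0,+\}$. It is \emph{finite} if it is piecewise constant with finitely many pieces. If $u\in W^{2,\infty}$ solves
\begin{equation}\label{ss}
\A u+\mu V_{\iota(x)}(u)=0
\end{equation}
with the boundary conditions, then $(u,V_\iota(u))$ is a steady state. We call $(u,u')$ the \emph{Cauchy data}. When $u$ has values in $\U$, the linearization of \eqref{ss} is
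\begin{equation}\label{lin}
\A\psi+\mu\sigma\psi/p=0,\qquad p=\varphi'(V_\iota(u)).
\end{equation}

Our hypothesis on the parameters is the following.
\begin{enumerate}
\item[(H)] There are a positive fold $\bar u\in\{u_*,u^*\}$ and a function $U\in W^{2,\infty}(0,L)$ with values in $\U\cup\{\bar u\}$, which equals $\bar u$ on some interval, satisfies the boundary conditions, and obeys
\begin{equation}\label{strict}
\operatorname{ess\,sup}\,(\A U+\mu V_-(U))<0<\operatorname{ess\,inf}\,(\A U+\mu V_+(U)).
\end{equation}
\end{enumerate}
Thus the drift profile $U$ would decline over a sparse bed and grow over a dense one.

\begin{lemma}\label{open}
Condition {\rm(H)} persists under small changes of the parameters. It holds for all sufficiently small $q\ge0$ if a positive fold $\bar u$ satisfies
\begin{equation}\label{fold}
g(V_-(\bar u))<m_2+\frac{\mu m_1}{\sigma+m_1}<g(V_+(\bar u)).
\end{equation}
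\end{lemma}
\begin{proof}
Add to $U$ a small function that satisfies the boundary conditions and is supported near the ends, so that $U(0),U(L)\in\U$. For nearby parameters, rescale the interval, shift $U$ by the change in $\bar u$, and restore the boundary conditions by a small correction near the ends. All requirements are preserved. If $q=0$ and $U\equiv\bar u$, then \eqref{strict} says that $V_-(\bar u)<b\bar u/\mu<V_+(\bar u)$. This is \eqref{fold}, since $\sigma\bar u=\varphi(V_\pm(\bar u))$.
\end{proof}

\section{Basic properties of solutions}

\subsection{The monotone case}
For comparison, we record a consequence of \cite{WS}.

\begin{proposition}\label{mono}
If {\rm(g1)} holds and $\inf\varphi'>0$, then every solution converges uniformly to a steady state.
\end{proposition}
\begin{proof}
By \cite[Proposition 3.2, Theorems 3.5 and 3.6]{WS}, the steady states are uniformly bounded, and each orbit approaches a compact connected set of them. A steady state is determined by $s=u(0)$ and is positive if $s>0$. Near each such $s$ the shooting function is analytic. Hence the non-isolated values of $s$ form a bounded, open and relatively closed subset of $(0,\infty)$, which must be empty. There are thus only countably many steady states, and a connected set of them is a point.
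\end{proof}

\subsection{The steady state equation}
Given measurable weights $\pi_-,\pi_0,\pi_+\ge0$ with sum $1$ on a compact interval, consider the \emph{relaxed equation}
\begin{equation}\label{rel}
\A u+\mu\textstyle\sum_i\pi_i(x)V_i(u)=0 .
\end{equation}
Cut the interval into $n$ equal cells. Cut each cell into consecutive pieces labelled $-,0,+$, whose lengths are the integrals of the $\pi_i$ over the cell. The indicators of the labels converge weakly-$*$ to the weights. By Arzel\`a--Ascoli and uniqueness, the solutions of \eqref{ss} converge in $C^1$ to those of \eqref{rel}. The convergence is uniform on any compact set of real or complex Cauchy data whose relaxed solutions stay in an open set where the $V_i$ are holomorphic. We call this approximation \emph{chattering}.

\begin{lemma}\label{lever}
Let $U\in W^{2,\infty}(I)$ have values in $\U$ and satisfy \eqref{strict} on a compact interval $I$. Let $z_\infty,\tilde z_\infty$ be its Cauchy data at the two ends.
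\begin{enumerate}
\item Some finite labelling has a solution of \eqref{ss}, with values in $\U$, that joins $z_\infty$ to $\tilde z_\infty$. It has consecutive pieces labelled $+,-,+$, separated by points $x_1<x_2$, for which part 2 holds.
\item Let $z(\tau),\tilde z(\tau)$, $\tau\ge0$, be locally Lipschitz, be constant on $[0,\tau_0]$, tend to $z_\infty,\tilde z_\infty$, and have sufficiently small total variation. Then there are locally Lipschitz $l_1,\dots,l_4>0$, constant on $[0,\tau_0]$ and tending to $0$, with $l_k'\le-ce^{-\tau}<0$ for $\tau>\tau_0$, and with the following property. After the label is changed to $0$ on
\[
(x_1-l_1,x_1+l_2)\cup(x_2-l_3,x_2+l_4),
\]
a solution with values in $\U$ joins $z(\tau)$ to $\tilde z(\tau)$. Along it, no nontrivial solution of \eqref{lin} vanishes at both $x_1-l_1$ and $x_2-l_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The function $U$ solves \eqref{rel} with $\pi_0=0$ and $\pi_\pm$ bounded away from zero. A forced linear second order equation is controllable, so the final Cauchy data have surjective derivative with respect to $\pi_+$. Choose a two-parameter family of weights on which the endpoint map is a local diffeomorphism. The chattered endpoint maps are continuous in the parameters and converge uniformly. By Brouwer degree they attain $\tilde z_\infty$ for large $n$.

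Near $U$, the coefficient $1/p$ is bounded independently of the labelling. Hence zeros of nontrivial solutions of \eqref{lin} are separated by a fixed distance. For large $n$ we can choose $x_2-x_1$ smaller than half of this distance.

2. The endpoint map $\Phi(l,z)$ is a composition of smooth flows whose durations are affine in $l$. It therefore extends smoothly to a neighborhood of $(0,z_\infty)$. At this point, $\partial_{l_1}\Phi$ and $\partial_{l_2}\Phi$ are the images of
\[
\bigl(0,\tfrac\mu d(V_+-V_0)\bigr)\quad\hbox{and}\quad\bigl(0,\tfrac\mu d(V_--V_0)\bigr)
\]
under the linearized flow from $x_1$, so they have opposite directions. The same holds for $l_4,l_3$ at $x_2$. The two lines so obtained are distinct, by the separation of zeros. Thus $D_l\Phi$ is onto, and its kernel contains a vector $l^0$ with positive entries.

The implicit function theorem gives a smooth solution $l(\lambda,z,\tilde z)$ of $\Phi(l,z)=\tilde z$, with $l=0$ and $\partial_\lambda l=l^0$ at $(0,z_\infty,\tilde z_\infty)$. Take
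\[
\lambda(\tau)=C\int_\tau^\infty(|z'|+|\tilde z'|)+\delta e^{-\max\{\tau,\tau_0\}},
\]
with $C$ large and $\delta>0$ small. The chain rule gives the bound on $l_k'$. Since $l_k\to0$, the $l_k$ are positive. The last assertion follows from the separation of zeros.
\end{proof}

Write $\iota^\flat$ for the labelling obtained from $\iota$ by changing every $+$ to $0$.

\begin{lemma}\label{comp}
Suppose $u_*>0$. There is $\ell_0>0$ with the following property. Let $u_1\ge u_*$ and $u_2>u_*$ solve \eqref{ss}, with labellings $\iota$ and $\iota^\flat$ respectively, on an interval $[x_0,x_1]$ of length at most $\ell_0$. Suppose both stay below the midpoint of $\U$, and that $\zeta=u_2-u_1$ satisfies $\zeta(x_0),\zeta'(x_0)\ge0$. Then $\zeta\ge0$ and $\zeta+\zeta'\ge0$. Moreover, $\zeta>0$ to the right of any interval on which $\iota=+$ and $u_1>u_*$. The same holds with the direction of $x$ reversed.
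\end{lemma}
\begin{proof}
We have $\zeta''=(q/d)\zeta'+k\zeta+S$, where $S=\frac\mu d(V_\iota-V_{\iota^\flat})(u_1)\ge0$ and $k$ is bounded. Also $k\ge-C$ with a fixed $C$, because $V_0$ decreases and $V_-$ is Lipschitz below the midpoint. Set $1/\ell_0=C+|q|/d+1$, $j=(x-x_0)/\ell_0\in[0,1]$ and $\Theta=\zeta'+j\zeta$. Then
\[
\zeta'=\Theta-j\zeta,\qquad
\Theta'=(q/d+j)\Theta+(k+1/\ell_0-jq/d-j^2)\zeta+S .
\]
This system is cooperative, which gives all the claims. The sign of $q$ was not used.
\end{proof}

\subsection{The linearized problem}
Let $\Y$ be the dual of $H^{2/3}(0,L)$ for the pairing with weight $e^{-qx/d}$. Since $H^{2/3}$ embeds compactly in $C[0,L]$, we have $L^1\subset\Y$, and $y\mapsto\delta_y\in\Y$ is continuous. In evolution equations, $\A$ includes the boundary conditions.

\begin{lemma}\label{frozen}
Let $p,1/p\in L^\infty$. Suppose that no nontrivial solution of $\A\psi+\mu\sigma\psi/p=0$ with the boundary conditions vanishes at $y$. For every $\kappa>0$ there are a constant $B$ and a linear map $f\mapsto(\xi,\eta,h)$ solving
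\begin{equation}\label{forced}
\xi_t=\A\xi+\mu\eta+f+h(t)\delta_y,\qquad \eta_t=\sigma\xi-p\eta,
\end{equation}
with the following property. Suppose $f$ is supported in a bounded time interval on which $\|f\|_\Y\le\rho(t)$ and $|\rho_t|\le\rho/B$. Then on this interval
\[
\|\xi\|_\infty+\|\eta\|_\infty+|h|\le B\rho,\qquad |h_t|\le\kappa\rho .
\]
For such $f$, weak convergence in $L^2(\R;\Y)$ implies locally uniform convergence of $\xi,\eta,h$.
\end{lemma}
\begin{proof}
Extend $\rho$ by constants. The operator $\LL(\xi,\eta)=(\A\xi+\mu\eta,\sigma\xi-p\eta)$ is self-adjoint for the norm given by $\int e^{-qx/d}(\sigma\xi^2+\mu\eta^2)$. Its form domain is $H^1\times L^2$, so the domain of $|\LL|^{1/3}$ is $H^{2/3}\times L^2$. Eliminating $\eta$ shows that $\LL$ is Fredholm, with kernel of dimension at most one. Thus the nonzero spectrum stays away from $0$.

On the orthogonal complement of the kernel, use the Green function equal to $e^{t\LL}1_{\LL<0}$ for $t>0$ and to $-e^{t\LL}1_{\LL>0}$ for $t<0$. By the spectral theorem, its norm from $\Y\times L^2$ to $H^{2/3}\times L^2$ is at most $C|t|^{-2/3}e^{-\gamma|t|}$ for some $\gamma>0$.

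If the kernel is trivial, take $h=0$. Otherwise the kernel coordinate obeys $z_t=f_0+c_0h$, where $|f_0|\le C\rho$ and $c_0\ne0$ by hypothesis. Put
\[
c_0h=-\kappa_1z,\qquad z(t)=\int_{-\infty}^te^{-\kappa_1(t-t')}f_0(t')\,dt' .
\]
If $B\ge2/\kappa_1$, then $|h|\le C\rho$ and $|h_t|\le C\kappa_1\rho$, with $C$ independent of $\kappa_1$. Choose $\kappa_1$ small and then $B$ large. The Green function bounds $\xi$. To bound $\eta$, integrate its equation forward where $p>0$ and backward where $p<0$. The continuity statement follows from the integrability of the kernels and the compact embedding.
\end{proof}

\subsection{Slow motion along steady states}
Let $Z\subset[0,L]$ be a closed null set off which the labelling $\iota$ is locally constant. Let $\vartheta:[0,L]\setminus Z\to[0,\infty)$ be continuous. Define $\iota^\tau(x)=0$ for $\tau<\vartheta(x)$, and $\iota^\tau(x)=\iota(x)$ otherwise. A family of steady states $(U^\tau,V^\tau)$, $\tau\ge0$, with labellings $\iota^\tau$ is an \emph{admissible path} if:
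\begin{enumerate}
\item[(P1)] Each $U^\tau$ has values in $\U$. The maps $\tau\mapsto U^\tau\in C[0,L]$ and $\tau\mapsto|\{\vartheta>\tau\}|$ are locally Lipschitz.
\item[(P2)] On two components $\Lambda_1,\Lambda_2$ of $[0,L]\setminus Z$ we have $\iota\ne0$, and $\vartheta$ is the inverse of a locally Lipschitz map $y_i:(0,\infty)\to\Lambda_i$. The derivatives $y_i'$ are locally bounded below by positive constants. No nontrivial solution of \eqref{lin} with $p=p^\tau:=\varphi'(V^\tau)$ vanishes at both $y_1(\tau)$ and $y_2(\tau)$.
\end{enumerate}
The steady states may be degenerate, and they may approach a fold as $\tau\to\infty$.

\begin{theorem}\label{track}
For every admissible path there are a bounded positive solution of \eqref{sys} with continuous initial data, and a continuous increasing function $\tau(t)\to\infty$, such that
\[
\|u(t)-U^{\tau(t)}\|_\infty+\|v(t)-V^{\tau(t)}\|_1\to0\quad\hbox{as }t\to\infty .
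\]
\end{theorem}
\begin{proof}
Below, $C$ denotes locally bounded functions of $\tau$ that depend only on the path.

\emph{1. Parameters.} Fix a smooth function $N(\tau)\ge1$. It is specified in Step 5 and depends only on the path. Put
\[
\Delta_i(\tau)=\mu\,(V_{\iota|_{\Lambda_i}}-V_0)\bigl(U^\tau(y_i(\tau))\bigr)\ne0 .
\]
For each $\tau_*\ge3$, (P2) gives an index $i$ such that Lemma \ref{frozen} applies to $p^{\tau_*}$ and $y_i(\tau_*)$. Use it with $\kappa$ so small that
\begin{equation}\label{gain}
\kappa N(\tau)\le\tfrac15|\Delta_i(\tau_*)|\,y_i'(\tau)\quad\hbox{for a.e. }|\tau-\tau_*|<1 .
\end{equation}
By continuity, on an interval about $\tau_*$ of length less than $1/2$,
\begin{equation}\label{window}
\|p^\tau-p^{\tau_*}\|_1+\Bigl\|\frac{\Delta_i(\tau)}{\Delta_i(\tau_*)}\delta_{y_i(\tau)}-\delta_{y_i(\tau_*)}\Bigr\|_\Y\le\frac1{BN(\tau)} .
\end{equation}
Take a locally finite refinement of this cover of $[3,\infty)$ by intervals, with multiplicity at most two. Denote the associated data by $\tau_j$ and $i(j)$. Choose subordinate smooth functions $0\le\chi_j\le1$ with $\sum\chi_j^2=1$ on $[3,\infty)$.

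Finally, let $\tau_t=\ep(\tau)>0$ with $\tau(0)=0$, and put $\rho=N\ep$. The symbols $O$ and $o$ refer to the limit in which $\ep$ and $d\ep/d\tau$ are small on $[\tau-3,\tau+3]\cap[0,\infty)$, with all earlier choices fixed. We impose finitely many smallness conditions on each compact $\tau$-interval. All of them are met if $\ep(\tau)$ is the integral over $(\tau,\infty)$ of a sufficiently small smooth positive function. Note that $\rho_t/\rho=o(1)$.

\emph{2. The drift density.} Let $\tau(t_0)=3$. Let $\mathcal F$ be the set of $f\in L^2_{\rm loc}(\R;\Y)$ that vanish for $t<t_0$ and satisfy $\|f\|_\Y\le\rho$ for $t\ge t_0$. It is convex, and it is compact and metrizable for local weak convergence. All estimates below are uniform in $f\in\mathcal F$.

Let $(\xi_j,\eta_j,h_j)$ solve the $j$th problem \eqref{forced} with forcing $\chi_jf$, and set
\[
\xi=\sum_j\chi_j\xi_j,\qquad \eta=\sum_j\chi_j\eta_j,\qquad
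D_i=\sum_{i(j)=i}\frac{\chi_jh_j}{\Delta_i(\tau_j)},\qquad u=U^\tau+\xi .
\]
Then $\xi,\eta,D_i=O(\ep)$, so $u$ has values in $\U$ for $t\ge0$. By \eqref{gain},
\[
|\partial_tD_i|\le\tfrac25y_i'\ep+O(\ep^2)\le\tfrac12y_i'\ep .
\]
Also $D_i=0$ for $\tau\le2$, and we may arrange that $D_i\to0$. Thus $t\mapsto y_i(\tau(t))+D_i(t)$ is an increasing homeomorphism from $(0,\infty)$ onto $\Lambda_i$. Let $\theta_0$ be its inverse on $\Lambda_i$. Elsewhere define $\theta_0$ by $\tau(\theta_0(x))=\vartheta(x)$.

Since $Z$ is closed and null, there is a continuous $\theta_Z:[0,L]\to[0,\infty]$, infinite exactly on $Z$, with $|\{\theta_Z>t\}|\le\ep(\tau(t))$ for all $t\ge0$. A suitable function of the distance to $Z$ will do. Put $\theta=\infty$ on $Z\cup\{\iota=0\}$, and $\theta=\max\{\theta_0,\theta_Z\}$ elsewhere. Then $\theta:[0,L]\to[0,\infty]$ is continuous.

\emph{3. The benthic density.} Since $u\in\U$, the equation $v_t=\sigma u-\varphi(v)$ leaves $J_\pm$ forward invariant and $J_0$ backward invariant. If $\theta(x)<\infty$, let $v(x,\cdot)$ be the solution whose value at time $\theta(x)$ is $v_1$ when $\iota(x)=-$, and $v_2$ when $\iota(x)=+$.

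If $\theta(x)=\infty$, take the solution that stays in $J_0$ for all $t\ge0$. It exists by backward invariance and compactness. It is unique because $\varphi$ strictly decreases on $J_0$, so that two distinct solutions there would separate at least linearly. By compactness and uniqueness, $v$ is continuous in $(x,t)$ and depends continuously on $u$ and $\theta$. It is also bounded and positive.

\emph{4. Estimates.} Let $\widehat V=V_0(U^\tau)$ for $t<\theta(x)$, and $\widehat V=V_{\iota(x)}(U^\tau)$ otherwise. It differs from $V^\tau$ on a set of measure $O(\ep)$. Write $\varphi(v)-\varphi(\widehat V)=\tilde p\,(v-\widehat V)$. Both arguments lie in the same $J_i$, and $\widehat V$ is locally bounded away from $v_1,v_2$. Hence, on the time interval $I_t=\{t':|\tau(t')-\tau(t)|\le1\}$, we have $\tilde p\le-\gamma$ before $\theta(x)$ and $\tilde p\ge\gamma$ afterwards, where $1/\gamma\le C$.

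Let $\tau(t)\ge2$. On $I_t$ we have $\ep(\tau(t'))\le\ep(\tau(t))e^{\gamma|t-t'|/2}$. Integration shows that $e^{-\gamma|t-t'|}\le(2\ep/\gamma)^2$ at the ends of $I_t$. On $I_t$ the distribution of $\theta_0$ has density at most $C\ep(\tau(t'))$. Together with the bound for $\theta_Z$, this gives
\[
\int_0^Le^{-\gamma|t-\theta(x)|}dx\le C\ep .
\]
Suppose now that $|r|\le C$ and $r_t+\tilde pr=S$ on either side of $\theta(x)$. Integrate backward if $t<\theta(x)$ and forward otherwise, starting from $\theta(x)$ or from the end of $I_t$, whichever is nearer. We obtain
\begin{equation}\label{duh}
\|r(t)\|_1\le C\ep+\int_{I_t}e^{-\gamma|t-t'|}\|S(t')\|_1\,dt' .
\end{equation}

Apply this first to $v-\widehat V$, for which $S=\sigma\xi-\widehat V_t$ and $|\widehat V_t|\le C\ep$. It follows that
\begin{equation}\label{close}
\|v-V^\tau\|_1+\|\tilde p-p^\tau\|_1=O(\ep).
\end{equation}
Next apply it to $r=v-\widehat V-\eta$, for which
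\[
S=-\widehat V_t+\sum_j\chi_j(p^{\tau_j}-\tilde p)\eta_j-\sum_j(\partial_t\chi_j)\eta_j .
\]
By \eqref{window} and \eqref{close}, $\|S\|_1\le C\ep+2\ep+O(\ep^2)$. Therefore $\|r\|_1\le C\ep$ for $t\ge t_0$.

\emph{5. Fixed point.} For $t\ge t_0$, a direct calculation gives $u_t-\A u-\mu v=f-\mathcal Tf$, where
\[
\mathcal Tf=-\partial_tU^\tau-\sum_j(\partial_t\chi_j)\xi_j+\mu r
+\Bigl[\mu(\widehat V-V^\tau)-\sum_j\chi_jh_j\delta_{y_{i(j)}(\tau_j)}\Bigr].
\]
Set $\mathcal Tf=0$ for $t<t_0$. The function $\mu(\widehat V-V^\tau)$ is supported in $\{\theta_Z>t\}$ and in the intervals between $y_i$ and $y_i+D_i$. In $\Y$ it equals $\sum_i\Delta_i(\tau)D_i\delta_{y_i(\tau)}$, up to an error $C\ep+o(\ep)$. By \eqref{window}, the bracket thus has norm at most $C\ep+o(\ep)$. Altogether
\[
\|\mathcal Tf\|_\Y\le C\ep+o(\ep),
\]
where $C$ depends only on the path. Taking $N\ge C+1$ gives $\mathcal T\mathcal F\subset\mathcal F$.

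By Lemma \ref{frozen}, Step 3 and dominated convergence, $\mathcal T$ is continuous. The Schauder--Tychonoff theorem provides a fixed point. For it, $u_t=\A u+\mu v$ weakly with $u$ and $v$ continuous, so $(u,v)$ is the solution of \eqref{sys} with its own data at $t_0$. We shift $t_0$ to $0$. The $O(\ep)$ bounds on $\xi$ and in \eqref{close} can be made to tend to zero as $t\to\infty$.
\end{proof}

\section{Nonconvergent dynamics}

\begin{theorem}\label{main}
Assume {\rm(g1)}, {\rm(g2)} and {\rm(H)}, and let $K$ be any continuum. Then \eqref{sys} has a bounded positive solution with continuous initial data whose orbit is precompact in $C[0,L]\times L^1(0,L)$, and whose $\omega$-limit set there consists of steady states and is homeomorphic to $K$. The $\omega$-limit set of $u$ in $C[0,L]$ is also homeomorphic to $K$.
\end{theorem}

For any bounded solution, parabolic smoothing makes the $\omega$-limit set of $u$ a continuum. The theorem therefore lists all its possible topological types. If $K$ is not a point, then $u(x,t)$ has no limit at some $x$, and $v$ does not converge even weakly.

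We will construct a suitable admissible path. This involves only equation \eqref{ss}, and changing the signs of $u$ and $v$ exchanges the two folds and the labels $\pm$. We may thus write the proof for $\bar u=u_*$. Put $w=u-u_*$. On the interval where $U=u_*$, (H) gives
\begin{equation}\label{mix}
V_-(u_*)<bu_*/\mu<v_2 .
\end{equation}

\subsection{Collapse of an arc at a fold}
Near $w=0$ the branch $V_-$ is holomorphic. By (g1) and (g2), the branches $V_+$ and $V_0$ equal $E_0(w)\pm\sqrt w\,E_1(w)$, where $E_0,E_1$ are holomorphic and $E_1(0)>0$. We use the principal root on a small disc slit along $(-\infty,0]$. For large $M$, the \emph{$M$-coordinates} $(W,P)$ of Cauchy data are defined by
\[
w=M^{-16}(M+W),\qquad w_x=M^{-15}P .
\]

We regard $y=Mx$ as time, and primes denote $y$-derivatives in this subsection. Let $H(y)$ and $A(y)$ be real functions with
\[
1\le H\le4M,\qquad |H'|,|H''|\le M^8,\qquad |A|\le M^5 .
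\]
In \eqref{rel}, take $\pi_0-\pi_+=dM^{-6}A/(\mu E_1(0))$, and choose $\pi_-$ so that $w=M^{-16}H$ is a solution. This function and its first two $x$-derivatives are $O(M^{-6})$. Hence by \eqref{mix} all three weights are positive for large $M$. Any other solution $w=M^{-16}(H+W)$ then satisfies
\begin{equation}\label{scaled}
W''=A\bigl(\sqrt{H+W}-\sqrt H\bigr)+O\bigl((|W|+|W'|)/M\bigr)
\end{equation}
as long as $|W|\le M$ and $H+W\notin(-\infty,0]$. Indeed, all terms other than the leading square root have bounded derivatives on the slit disc, which is star-shaped about each of its positive points.

When $H=M$ and $H'=0$, the pair $(W,W')$ gives the $M$-coordinates. With $A=0$, we can move $H$ monotonically between any two rest values in $[1,4M]$ in time $M^{-3}$. Define
\[
T(W,P)=(W+P,P),\qquad S_F(W,P)=(W,P+F(W)),
\]
where $F$ is a real polynomial of degree at most two.

\begin{lemma}\label{words}
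The maps $S_F$, the maps $(W,P)\mapsto(W+F(P),P)$, and the elements of $SL_2(\R)$ can each be realized in $M$-coordinates by \eqref{rel}, in time $O(1)$ and with error $O(1/M)$. This is uniform for bounded coefficients and on bounded subsets of $\mathbb C^2$. Throughout, $W=O(1)$, $W'=O(M)$ and $H\ge M/2$.
\end{lemma}
\begin{proof}
For $T$, keep $H=M$ and $A=0$ for unit time. For $S_F$ with $F$ a constant $k$, start with $H'=-k$, so that $W'=P+k$. Then return $H$ to rest at $M$ in time $M^{-3}$.

Now let $F(0)=0$. Apply $A=M^3A_1$ at $H=M$ and then $A=M^3A_2$ at $H=4M$, each for time $M^{-3}$, and return to $H=M$. For frozen $W$, the total impulse is
\[
\frac{W}{M^{1/2}}\Bigl(\frac{A_1}2+\frac{A_2}4\Bigr)-\frac{W^2}{M^{3/2}}\Bigl(\frac{A_1}8+\frac{A_2}{64}\Bigr)+O\Bigl(\frac{|A_1|+|A_2|}{M^{5/2}}\Bigr).
\]
This is $F(W)+O(1/M)$ for suitable $A_1,A_2=O(M^{3/2})$. The force and its $W$-derivative have time integrals $O(M)$ in absolute value, and the total duration is $O(M^{-3})$. So $W$ changes by $O(M^{-2})$, which alters the impulse by $O(1/M)$.

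The linear map $TS_F$ with $F(W)=-W$ has order six. Hence $T^{-1}$ is a composition of maps already realized. So is the rotation $TS_FT:(W,P)\mapsto(P,-W)$, which conjugates vertical shears to horizontal ones. Finally, each element of a bounded subset of $SL_2(\R)$ is a product of boundedly many linear shears with bounded coefficients.
\end{proof}

The next lemma is the Newton step. It passes to a smaller scale and essentially squares the deviation of an arc from a line.

\begin{lemma}\label{newton}
There are constants $c,C>0$ with the following property. Let $1\le r'<r\le2$, $\nu=(r-r')/(2r+2r')$ and $a\in\{0,1\}$. Let $e$ be holomorphic on $|s|<r$ and real for real $s$, with
\[
|e|\le\ep,\qquad \ep\nu^{-7}+M^{-1}\nu^{-2}\le c .
\]
Then there are a finite labelling of an $x$-interval of length at most $C/M$, which includes a piece labelled $+$, and a function $\tilde e$, holomorphic on $|s|<r'$ and real for real $s$, with
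\[
|\tilde e|\le C(\ep^2\nu^{-11}+1/M),
\]
such that the following holds for real $|s|\le3/4$. The solution of \eqref{ss} that starts with $M$-coordinates $(s,as+e(s))$ satisfies $w>0$ and $|w|+|w_x|\le1/M$. It ends with $2M$-coordinates $(\tilde s,\tilde s+\tilde e(\tilde s))$, where $\tilde s$ increases with $s$ and $|\tilde s-s|\le C(\ep\nu^{-5}+1/M)$.
\end{lemma}
\begin{proof}
Put $\rho=(r+r')/2$ and $\zeta=s/\rho$, so that $r=\rho(1+2\nu)$ and $r'=\rho(1-2\nu)$. We follow all complex solutions with $|\zeta|\le1-\nu$.

\emph{1. Bending the arc.} Write $\frac\rho2e(\rho\zeta)=\sum c_k\zeta^k$, where $|c_k|\le\ep(1+2\nu)^{-k}$. Let $e_1=\sum_{k\ge3}c_k\zeta^k$, so that $|e_1|\le4\ep$. Apply $(W,P)\mapsto(W,P-aW)$, then $(W,P)\mapsto(\rho P/2,-2W/\rho)$, and then a horizontal quadratic shear. By Lemma \ref{words} we reach
\[
(W,P)=(\zeta^2+2\zeta+e_1(\zeta),\,-2\zeta)+O(1/M).
\]
Lower $H$ to $1$, and keep it there during a time interval that we label $-1\le y\le1$. Write $W=\zeta^2-2y\zeta+Z$. Then
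\[
H+W=R^2+Z,\qquad R=\sqrt{1-2y\zeta+\zeta^2},
\]
with $Z(-1)=e_1+O(1/M)$ and $Z'(-1)=O(1/M)$.

With $y=\cos\alpha$ we have $R^2=(1-\zeta e^{i\alpha})(1-\zeta e^{-i\alpha})$. Both factors have real part at least $\nu$, and hence so does $R$. Since $|R^2+t^2|=|R+it||R-it|\ge\nu^2$ for real $t$, the distance from $R^2$ to the slit is at least $\nu^2$. The branch points of $R$ run over the whole unit circle, which is what makes the next step possible.

\emph{2. The linear problem.} Let $\mathsf P_m$ be the Legendre polynomials, so that $1/R=\sum\mathsf P_m(y)\zeta^m$. We have $\partial_yR^3=-3\zeta R$ and $\partial_y^2R^3=3\zeta^2/R$, and $R=1\mp\zeta$ at $y=\pm1$. Two integrations by parts give
\[
\int_{-1}^1\mathsf P_m''R^3\,dy=\frac{6\zeta^{m+2}}{2m+1}+\hbox{(a polynomial in $\zeta$ of degree at most 3)}.
\]
Differentiate in $\zeta$, using $\partial_\zeta R^3=3(\zeta-y)R$. Modulo polynomials of degree at most two,
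\[
\int_{-1}^1\mathsf P_m''(y)(\zeta-y)(R-1)\,dy\equiv\frac{2(m+2)}{2m+1}\zeta^{m+1}.
\]
We therefore choose the control
\[
A(y)=-\sum_{k\ge3}\frac{2k-1}{2(k+1)}\,c_k\,\mathsf P_{k-1}''(y).
\]
Markov's inequality $|\mathsf P_m''|\le m^4$ gives $|A|\le C\ep\nu^{-5}$. Moreover,
\begin{equation}\label{Q}
Q(\zeta):=e_1(\zeta)+\int_{-1}^1A(y)(\zeta-y)(R-1)\,dy
\end{equation}
is a real polynomial of degree at most two, with coefficients $O(\ep\nu^{-5})$.

\emph{3. The error.} By \eqref{scaled},
\[
|Z|+|Z'|\le C(\ep\nu^{-5}+1/M)\le\nu^2/2
\]
if $c$ is small. So the solutions avoid the slit. They also avoid it while $H$ is lowered and raised again, because adding a positive number does not decrease the distance to the slit. Put $\ep_1=\ep^2\nu^{-11}+1/M$. Since $|\sqrt{R^2+Z}-R|\le|Z|/\nu$, we have $Z''=A(R-1)+O(\ep_1)$. At $y=1$, where $P=-2\zeta+Z'$, formula \eqref{Q} now gives
\[
W-P-\tfrac14P^2=Z-(1-\zeta)Z'-\tfrac14Z'^2=Q(\zeta)+O(\ep_1)=Q(-P/2)+O(\ep_1).
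\]

\emph{4. Straightening and rescaling.} Raise $H$ to $M$. Apply the horizontal shear that subtracts $P+P^2/4+Q(-P/2)$ from $W$, and then $(W,P)\mapsto(-\rho P/2,2W/\rho)$. The result is
\[
\bigl(s+O(\ep\nu^{-5}+1/M),\ O(\ep_1)\bigr).
\]
Apply $(W,P)\mapsto(2^{-16}W,\,2^{-15}W+2^{16}P)$, and lower $H$ to $2^{-15}M$. The $2M$-coordinates are now $(2^{16}W,2^{15}W')$. They have the form $(\tilde s,\tilde s+O(\ep_1))$, with $\tilde s-s=O(\ep\nu^{-5}+1/M)$.

Chattering replaces the weights by a finite labelling, with arbitrarily small additional errors. The final data are holomorphic in $s$ and real for real $s$. For small $c$ we have $|\tilde s-s|<\nu$. By Rouch\'e's theorem, $s\mapsto\tilde s$ has a holomorphic inverse on $|\tilde s|<r'$, and this defines $\tilde e$. Cauchy's estimate gives $d\tilde s/ds>0$ on $[-3/4,3/4]$.
\end{proof}

\begin{proposition}\label{bubble}
There are arbitrarily short compact intervals $I$, each with an interior point $c$, a labelling, and solutions $u_s$, $|s|\le1/2$, of \eqref{ss} that depend continuously on $s$, such that:
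\begin{enumerate}
\item $u_s$ has values in $\U$ in the interior of $I$, and has Cauchy data $(u_*,0)$ at both ends;
\item $u_s(c)$ is a strictly increasing affine function of $s$, and $\partial_xu_s(c)=0$;
\item the switching points accumulate only at the ends, and pieces labelled $+$ accumulate at both ends;
\item each end is the limit of points, called \emph{stations}, at which $u_s$ and its derivative towards that end both increase with $s$.
\end{enumerate}
\end{proposition}
\begin{proof}
Start at $c$ with $M_0$-coordinates $(s,0)$. Apply Lemma \ref{newton} repeatedly, with $M_n=2^nM_0$ and $r_n=1+1/(n+1)$. Then $\nu_n\ge(n+1)^{-2}/16$. For large $M_0$, the bound $|e_n|\le\ep_n:=4C/M_n$ implies the smallness hypothesis and $\ep_n^2\nu_n^{-11}\le1/M_n$, for every $n$. So $|e_{n+1}|\le2C/M_n=\ep_{n+1}$, and the iteration continues indefinitely.

The changes of the parameter add up to at most $C\sum(\ep_n\nu_n^{-5}+1/M_n)\le1/4$. Hence every initial value $|s|\le1/2$ stays in $[-3/4,3/4]$. The total length is $O(1/M_0)$, and $(w,w_x)\to(0,0)$ uniformly in $s$. The endpoints of the steps are stations, because $|de_n/ds|<1$ on $[-3/4,3/4]$. The same construction works to the left of $c$, since the sign of $q$ played no role.
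\end{proof}

\subsection{A Hilbert cube of steady states}
Let $\mathcal Q=[-1/2,1/2]^{\mathbb N}$, with the metric $\sum2^{-j}|s_j-s_j'|$.

\begin{proposition}\label{cube}
There are a labelling $\iota$ of $[0,L]$, locally constant off a countable closed set, and steady states $(u_s,v_s)$, $s\in\mathcal Q$, all with labelling $\iota$, such that $s\mapsto u_s\in C[0,L]$ is continuous and injective.
\end{proposition}
\begin{proof}
Choose a short interval $[X',X'']$ in the interior of the interval where $U=u_*$. From left to right, place in it disjoint translates $I_1,I_2,\dots$ of intervals from Proposition \ref{bubble}, with marked points $c_j$. Let $I_1$ start at $X'$, and let the $I_j$ accumulate at $X''$. On $I_j$ use the solution with parameter $s_j$.

The remaining intervals are $G_0=[0,X']$, the gaps $G_j$ between $I_j$ and $I_{j+1}$, and $G_\infty=[X'',L]$. From each of their endpoints other than $0$ and $L$, solve \eqref{ss} a very short way into the interval, with label $-$ and data $(u_*,0)$. By \eqref{mix}, $w$ is positive and convex on these pieces, which we call \emph{ramps}. The rest of $G_j$ is its \emph{core}.

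On each core, add to $U$ a positive function that matches the Cauchy data of the ramps and satisfies the boundary condition at $0$ or $L$, if relevant. This function can be made arbitrarily small in $C^2$ by shortening the ramps. (Between two ramps the cubic Hermite interpolant works.) The sum still satisfies \eqref{strict}, so Lemma \ref{lever} replaces it by a solution of \eqref{ss} with a finite labelling.

The Cauchy data match at every junction. They tend to $(u_*,0)$ at $X''$, because every solution of \eqref{ss} satisfies
\begin{equation}\label{second}
|u_{xx}|\le C(1+|u_x|).
\end{equation}
This also gives continuity in $s$. Finally, $u_s(c_j)$ determines $s_j$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The states $u_s$ touch the fold, so Theorem \ref{track} does not apply to them directly. We lift them off the fold by holding some points on the middle branch. We take $[X',X'']$ and the ramps so short that, by \eqref{second}, Lemma \ref{comp} applies to all the solutions compared below.

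\emph{1. Cutoffs.} In $I_j$ choose a \emph{cutoff} on each side of $c_j$, and keep $u_s$ between the two. From each cutoff, solve \eqref{ss} outward with the labelling $\iota^\flat$, through the rest of $I_j$ and the adjoining ramp. Call the final Cauchy data the \emph{output}.

A piece with $\iota=+$ is met before $u_s$ reaches the fold. By Lemma \ref{comp}, the new solution therefore stays in $\U$. By \eqref{second}, the output differs from the Cauchy data of $u_s$ there, which do not depend on $s$, by at most $C\ell$. Here $\ell$ is the distance from the cutoff to the end of $I_j$.

Lemma \ref{comp} also shows that two coordinates of the output, namely $u$ and the sum of $u$ and its outward derivative, are monotone in the cutoff for fixed $s_j$. They are monotone in $s_j$ when the cutoff is a fixed station. Hence the total variation of the output is at most $C\ell$ during an outward move of the cutoff, and during a monotone move of $s_j$ at a station.

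\emph{2. The schedule.} By Urysohn's theorem we may assume $K\subset\mathcal Q$. Fix $k_0\in K$, and let $\Pi_n$ set all coordinates after the $n$th to zero. Since $K$ is a continuum, it contains a finite $1/n$-dense chain from $k_0$ to $k_0$ with steps shorter than $1/n$. Let $\Gamma_n$ be the polygon that starts at $\Pi_{n-1}k_0$ and then runs through the images of this chain under $\Pi_n$. Let $N_n$ be its number of edges. The concatenation of the $\Gamma_n$ has limit set exactly $K$.

Fix a large $n_0$. Divide $\tau\ge0$ into stages $n=n_0,n_0+1,\dots$, each made of three unit intervals:
\begin{enumerate}
\item[(a)] an auxiliary point $X(\tau)$ moves from $c_n$ to $c_{n+1}$;
\item[(b)] the cutoffs of $I_1,\dots,I_n$ move outward to new stations;
\item[(c)] the parameter $s(\tau)$ runs through $\Gamma_n$.
\end{enumerate}
All motions are piecewise linear, and everything not mentioned stays fixed. The cutoffs start at stations. If those of $I_j$ start within $\ell_j$ of the ends and are moved to within $\ell_{j,n}$ in stage $n$, then its outputs have total variation at most
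\[
C\ell_j+C\sum_n(N_n+1)\ell_{j,n} .
\]
For each $j$, choose the stations so that this is as small as Lemma \ref{lever} requires on the two adjacent cores.

\emph{3. Joining the pieces.} Apply Lemma \ref{lever}(2) on the core of each $G_j$, $0\le j<\infty$, to join the outputs. At $x=0$ keep the original Cauchy data. For $j=0$ take $\tau_0=0$. For $j\ge1$, let $\tau_0$ be the start of part (b) of stage $\max\{j,n_0\}$; both outputs are constant until then.

We obtain a solution $\widetilde U^\tau$ of \eqref{ss} on $[0,X'')$ with values in $\U$, for a labelling $\tilde\iota^\tau$. By \eqref{second}, its Cauchy data tend to $(u_*,0)$ at $X''$, so it continues along the ramp of $G_\infty$. The schedule ensures that
\begin{equation}\label{still}
\widetilde U^\tau=\widetilde U^0\quad\hbox{and}\quad\tilde\iota^\tau=\tilde\iota^0\qquad\hbox{on }[X(\tau),X''].
\end{equation}

To lift the solution at $X''$, use $X(\tau)$ as one more cutoff. That is, solve from $X(\tau)$ to the end of the ramp of $G_\infty$ with the labelling $(\tilde\iota^\tau)^\flat$. As in Step 1, the solution stays in $\U$. By \eqref{still} its output depends only on $X(\tau)$, and by Lemma \ref{comp} it does so monotonically in the same two coordinates. The total variation is thus at most $C(X''-c_{n_0})$, regardless of the choice of stations. For large $n_0$, Lemma \ref{lever}(2) on the core of $G_\infty$ joins this output to the original Cauchy data at $L$. This defines steady states $(U^\tau,V^\tau)$ on $[0,L]$, and $U^\tau$ has values in $\U$.

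\emph{4. Admissibility.} The labelling of $U^\tau$ is $0$ on a set $R_\tau$ and is $\iota$ elsewhere. The set $R_\tau$ consists of the intervals from Lemma \ref{lever}(2) and the points with $\iota=+$ beyond the cutoffs. It decreases with $\tau$. Let $Z$ be the closure of the set of switching points, stations, points $c_j$, and initial endpoints of those intervals. It is countable. Off $Z$, the time $\vartheta(x)$ at which $x$ leaves $R_\tau$ (zero if $x\notin R_0$) is finite. It is also continuous there, since the moving endpoints pause only at points of $Z$.

On a bounded range of $\tau$, only finitely many endpoints and coordinates $s_j$ move, and they are Lipschitz in $\tau$. As the $V_i$ are smooth on $\U$, Gronwall's inequality gives (P1). The points $x_1-l_1$ and $x_2-l_3$ in $G_0$ give (P2).

\emph{5. The limit set.} At each interior point of an $I_j$ we eventually have $U^\tau=u_{s(\tau)}$. On each $G_j$ the difference tends to zero by continuous dependence. All these functions are uniformly Lipschitz, so $\|U^\tau-u_{s(\tau)}\|_\infty\to0$. Since $|R_\tau|\to0$, also $\|V^\tau-v_{s(\tau)}\|_1\to0$.

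The solution from Theorem \ref{track} therefore has a precompact orbit, with $\omega$-limit set $\{(u_s,v_s):s\in K\}$. By Proposition \ref{cube} and the continuity of the $V_i$, this set and its projection to the first component are homeomorphic to $K$. \qed

\section{The cubic growth law}

The simulations in \cite[Section 5]{WS} use
\begin{equation}\label{par}
g(v)=(1-v)(v-0.4),\qquad m_1=m_2=0.02,\qquad\sigma=0.2 .
\end{equation}

\begin{corollary}\label{cubic}
Assume \eqref{par}.
\begin{enumerate}
\item If $\mu>7/30$, then every solution converges to a steady state.
\item If $0.06\le\mu\le0.233$, then for any $d,L,b_u,b_d$ the conclusion of Theorem \ref{main} holds for all sufficiently small $q\ge0$.
\item That conclusion also holds at and near $\mu=0.1$, $q=0.025$, $d=0.02$, $L=10$, $b_u=b_d=0$, the values in \cite[Figure 8]{WS}.
\end{enumerate}
\end{corollary}
\begin{proof}
1. We have $\varphi'(v)=3(v-7/15)^2+\mu-7/30$, so Proposition \ref{mono} applies.

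2. Put $\delta=\sqrt{(7/30-\mu)/3}$ and $\beta=\sqrt{0.07-\mu/11}$. Then $V_-(u^*)=7/15-\delta$ and $V_+(u^*)=7/15+2\delta$. Also, $g(v)$ exceeds the middle term of \eqref{fold} exactly when $|v-0.7|<\beta$. So \eqref{fold} holds at $u^*$ if
\[
\beta-\delta<7/30<\beta+2\delta,\qquad 2\delta-\beta<7/30 .
\]
On the given range, $d\delta/d\mu<d\beta/d\mu<0$. It is therefore enough to check the first two inequalities at $\mu=0.233$ and the third at $\mu=0.06$. There $\beta-\delta<0.211$, $\beta+2\delta>0.241$ and $2\delta-\beta<0.227$, respectively. Lemma \ref{open} gives (H).

3. Here $0.103<u_*<0.104$, $u^*>0.29$, $v_1<0.256$ and $v_2>0.67$. Since $\varphi$ is concave on $J_-$, we have $V_-(u)\le v_1u/u^*<0.9u$. The function
\[
U(x)=u_*\Bigl(1+\tfrac54\,x(1-x)_+^2+\tfrac53(x-9)_+^2\Bigr)
\]
equals $u_*$ on $[1,9]$, stays below $0.28$, and satisfies $U'=\frac54U$ at both ends. Moreover, $-\A U/\mu=2.2U+0.25U'-0.2U''$ lies between $1.5U$ and $0.63$. Hence (H) holds, and it is an open condition.
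\end{proof}

\section{Conclusion}

The compactness condition in \cite{WS} cannot be dropped. Once the benthic kinetics has a fold satisfying (H), a population can persist without settling down, although its energy decreases and its environment is uniform and constant. Neither analyticity nor the restriction to one space dimension prevents this. The mechanism needs no algebraic relation among the branches. Fine arrangements of the three benthic states near a fold create an infinite-dimensional family of equilibria, and late departures from the unstable state move the population through this family.

The solutions constructed here are specially prepared, and their oscillations are small and slow. We make no claim about typical initial data. We have also not decided whether the data can be chosen smooth, or whether all solutions converge when the kinetics is nonmonotone but (H) fails.

\end{document}
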